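\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ybox}{Y_{\mathrm{box}}}
\newcommand{\Yhor}{Y_{\mathrm{hor}}}
\newcommand{\Yver}{Y_{\mathrm{ver}}}
\newcommand{\Yall}{Y_{\mathrm{all}}}
\newcommand{\BOREL}{\mathsf{BOREL}}
\newcommand{\BAIRE}{\mathsf{BAIRE}}
\newcommand{\MEAS}{\mathsf{MEASURE}}
\newcommand{\FIID}{\mathsf{FIID}}
\newcommand{\FFIID}{\mathsf{FFIID}}

\title{Borel, generic and finitary factors in shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
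\subjclass[2020]{Primary: 37B10, 54H05, Secondary: 37A50, 03E15}
\keywords{Borel dynamical systems, shifts of finite type, locally checkable labellings, finitary factors, Baire category, height functions}

\begin{document}

\begin{abstract}
In this paper we compare several senses in which the free actions of $\Z^d$, $d\geq 2$, can be mapped into a shift of finite type. We construct a shift of finite type which receives an equivariant Borel map from every free Borel action, but which supports no finitary factor of an i.i.d.\ process. One of its components is a shift of finite type for which Baire measurable solutions always exist, although each of its invariant measures has the eigenvalue $-1$. In the language of local problems, $\BOREL(\Z^d)\not\subseteq\FFIID(\Z^d)$ and $\BAIRE(\Z^d)\not\subseteq\FIID(\Z^d)$. This answers questions left open by Berlow, Bernshteyn, Lyons and Weilacher and, together with their work, shows that measure and category are incomparable on grids. The maps are built by the extension method of Chandgotia and Unger, applied to towers which are extremely thin.
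\end{abstract}

\maketitle

\section{Introduction}\label{section: intro}

This paper is about the following question. Suppose that a system of local constraints can be satisfied in a Borel way on every free $\Z^d$ action. Must it be possible to satisfy it by a randomised algorithm which, at each site, stops after reading finitely many random inputs?

There is a good reason to expect so. Chandgotia and Unger \cite{CU} produce Borel maps into many subshifts by a single method. The orbits are exhausted by nested finite sets whose boundaries stay apart from one another, and the patterns on the smaller sets are extended to the larger ones by a mixing condition which they call property $F$. Such a nested family is known as a \emph{toast}. A toast can be found by a finitary algorithm, and Greb\'ik and Rozho\v{n} \cite{GR} showed that problems which are solved inductively along an arbitrary toast have both Borel and finitary solutions.

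Fix $d\geq 2$. We prove the following results.
\begin{enumerate}
\item There is a shift of finite type which receives an equivariant Borel map from every free Borel $\Z^d$ action, and which supports no finitary factor of an i.i.d.\ process. (Theorem \ref{theorem: Borel})
\item There is a shift of finite type which has a Baire measurable solution on every free Borel $\Z^d$ action, and which supports no factor of an i.i.d.\ process at all. (Theorem \ref{theorem: Baire})
\end{enumerate}
Both shifts are explicit. They are described by a few conditions on height functions in Section \ref{subsection: examples}.

\subsection{Earlier work and context}
Shifts of finite type are also studied under the name of locally checkable labelling problems, and are sorted into the classes $\BOREL$, $\MEAS$, $\BAIRE$, $\FIID$ and $\FFIID$ according to the regularity of their solutions. Definitions are in Section \ref{subsection: notation}. On $\Z$ these classes coincide (see \cite[Section 1]{BBLW}). On non-abelian free groups one has $\BOREL\subsetneq\MEAS\subsetneq\BAIRE$ \cite{trees}, and Weilacher \cite{Weilacher} has recently studied the finer structure of $\BOREL$ there. A typical Baire measurable object with no measurable counterpart on a free group is a paradoxical decomposition. No such object exists for an amenable group.

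The comparison of these classes on $\Z^d$ was raised by Greb\'ik and Rozho\v{n} \cite{GR}, following work of Holroyd, Schramm and Wilson \cite{HSW} on finitary colourings and of Gao, Jackson, Krohne and Seward \cite{GJKSforcing,GJKSBorel} on Borel ones. The closest work to ours is by Berlow, Bernshteyn, Lyons and Weilacher \cite{BBLW}. They proved that for $d\geq 2$
\begin{equation}\label{eq: BBLW}
\MEAS(\Z^d)\not\subseteq\BAIRE(\Z^d)\qquad\text{and}\qquad\MEAS(\Z^d)\not\subseteq\FFIID(\Z^d).
\end{equation}
They left open whether $\BOREL(\Z^d)=\BAIRE(\Z^d)$ and whether $\BAIRE(\Z^d)\subseteq\FFIID(\Z^d)$. Each of our two theorems goes further than a negative answer to the second question: one replaces $\BAIRE$ by the smaller class $\BOREL$, and the other replaces $\FFIID$ by the larger class $\FIID$. The latter also answers the first question.

Several ideas are borrowed. The principle of our constructions is that of \cite[Sections 5, 7 and 10]{CU}: fix standard boundary values on a hierarchy of finite sets with separated boundaries, fill in between them, and correct parities at the boundaries. Bending a large set around the smaller ones is a device from \cite{GJKSBorel} and \cite[Theorem 5.5]{MU}. The shift $\Ybox$ below is a variant of the rectangular toast problem of \cite{BBLW}, and Proposition \ref{prop: box} is essentially their obstruction to finitary solutions. The generic choice of markers is as in \cite{CM}, and the use of boundedly many colours at each scale is as in \cite{CJMST}. Section \ref{section: eigenvalue} uses a comparison of boundary with volume in the manner of Burton and Keane \cite{BK}, and a classical criterion for a cocycle to be a coboundary (see \cite{Schmidt}). What is new here is the shift $\Yhor$, the two theorems about it (Theorems \ref{theorem: eigenvalue} and \ref{theorem: thin}), and the way it complements $\Ybox$.

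\subsection{Plan of the paper and the ideas behind the proofs}
A toast made of genuine rectangles need not exist in the Borel setting, because some points come close to the sides of infinitely many rectangles (\cite{GJKSforcing}, see also \cite[Corollary 4.3]{CU}). We make use of these exceptional points. They lie in infinitely many very thin neighbourhoods of sides, and such neighbourhoods can themselves be bent into a toast. This toast is so sparse that a Lipschitz function can be given two different slopes along it, alternately, at arbitrarily large scales. The ergodic theorem forbids that behaviour for an invariant measure. So every orbit carries either a rectangular toast, which no finitary factor can produce, or a function with oscillating slope, which no factor of i.i.d.\ can produce. The Borel map decides between the two by looking at the whole orbit.

Section \ref{section: main} contains the definitions and the main results, and Section \ref{section: preliminaries} some preliminaries. The negative results are proved in Sections \ref{section: eigenvalue} and \ref{section: finitary}. In Section \ref{section: parity} we show how to correct parities along a toast. Sections \ref{section: thin} and \ref{section: height} construct the thin toast and the function with oscillating slope. The main theorems are deduced in Section \ref{section: proofs}.

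\section{Main results}\label{section: main}

\subsection{Notation}\label{subsection: notation}
We write $\alpha,\beta,\gamma$ for points of $\Z^d$ or $\R^2$, $\epsilon^i$ for the standard generators and $\sigma$ for the shift action. Distances are measured in the supremum norm. Edges, paths and connectedness in $\Z^2$ refer to the nearest neighbour graph. A \emph{plaquette} is a set $\alpha+\{0,1\}^2\subseteq\Z^2$. A set \emph{cuts} an edge or a plaquette if it contains some but not all of its sites.

A \emph{Borel $\Z^d$ system} $(X,T)$ is a Borel action $T$ of $\Z^d$ on a standard Borel space $X$. Given a shift of finite type $Y\subseteq\A^{\Z^d}$, a \emph{$Y$-labelling} of $(X,T)$ is a map $f:X\to\A$ such that $(f(T^\gamma x))_{\gamma\in\Z^d}\in Y$ for all $x$. Borel labellings are the same thing as equivariant Borel maps from $X$ to $Y$. In the presence of an invariant measure we require the condition only almost everywhere.

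The \emph{Bernoulli system} is the shift on $\Omega=[0,1]^{\Z^d}$ with the product of Lebesgue measures. A measurable map $f:\Omega\to\A$ is \emph{finitary} if each set $f^{-1}(a)$ is, up to a null set, a countable union of measurable sets which each depend on finitely many coordinates. By Fubini's theorem this holds whenever the value $f(\omega)$ is almost surely determined by finitely many coordinates of $\omega$, which is the definition used in \cite{BBLW}.

Following \cite{BBLW}, a shift of finite type $Y$ belongs to
\begin{itemize}
\item $\BOREL(\Z^d)$ if every free Borel system has a Borel $Y$-labelling;
\item $\BAIRE(\Z^d)$ if every free Borel system on a Polish space has a Baire measurable $Y$-labelling;
\item $\MEAS(\Z^d)$ if every free Borel system with a Borel probability measure has a measurable $Y$-labelling;
\item $\FIID(\Z^d)$, respectively $\FFIID(\Z^d)$, if the Bernoulli system has a measurable, respectively finitary, $Y$-labelling.
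\end{itemize}
Thus $\BOREL\subseteq\BAIRE\cap\MEAS$ and $\MEAS\cup\FFIID\subseteq\FIID$.

\subsection{Examples}\label{subsection: examples}
A \emph{height function} is a map $h:\Z^2\to\Z$, considered up to an additive constant. It is \emph{$L$-Lipschitz} if it changes by at most $L$ along each edge. We record $h$ by its increments along the edges. An assignment of increments comes from a height function exactly when it sums to zero around every plaquette. Hence local conditions on the differences of $L$-Lipschitz height functions define a shift of finite type.

A \emph{parity pair} $(k,c)$ consists of a $1$-Lipschitz height function $k$ and a map $c:\Z^2\to\{0,1\}$ such that
$$k(\alpha)-k(\beta)+c(\alpha)-c(\beta)\quad\text{is odd whenever $\alpha$ and $\beta$ are adjacent.}$$
So $c$ is a chessboard colouring on any connected set where $k$ is constant.

\subsubsection{The box shift}
Let $\Ybox$ be the set of parity pairs $(k,c)$ such that on every plaquette either $k$ is constant, or $k$ takes two consecutive values and the larger one is taken at a single site or at two adjacent sites.

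\subsubsection{The horizontal and vertical shifts}
Consider tuples $(k_0,c_0,k_1,c_1,h)$ in which $(k_0,c_0)$ and $(k_1,c_1)$ are parity pairs and $h$ is a $2$-Lipschitz height function. For $j\in\{0,1\}$, a \emph{$j$-wall} is a plaquette on which $k_j$ is not constant. Let $\Yhor$ be the set of tuples satisfying:
\begin{enumerate}
\item[(W1)] the function $\alpha\mapsto h(\alpha)-j\alpha_2$ is constant on each $j$-wall;
\item[(W2)] no $0$-wall has a site in common with a $1$-wall.
\end{enumerate}
It is non-empty, since we can take $k_0,k_1,h$ constant and $c_0,c_1$ chessboard colourings. The shift $\Yver$ is obtained from $\Yhor$ by exchanging the two coordinates.

\subsubsection{Their union}
Let $\Yall=\Ybox\sqcup\Yhor\sqcup\Yver$, where the three shifts are written in disjoint alphabets. It is of finite type: we add the rule that adjacent sites use the same alphabet.

For a $\Z^2$ shift of finite type $Y$ and $d\geq2$, let $Y^{(d)}$ be the set of configurations on $\Z^d$ whose restriction to every coset of $\Z^2\times\{0\}^{d-2}$ lies in $Y$. A $Y^{(d)}$-labelling of a $\Z^d$ system is the same as a $Y$-labelling of its $\Z^2$ subaction.

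\subsection{Main results}

\begin{thm}\label{theorem: Borel}
Let $d\geq2$.
\begin{enumerate}
\item Every free Borel $\Z^d$ system has a Borel $\Yall^{(d)}$-labelling.
\item The Bernoulli system has no finitary $\Yall^{(d)}$-labelling.
\end{enumerate}
\end{thm}

\begin{thm}\label{theorem: Baire}
Let $d\geq2$.
\begin{enumerate}
\item Every free Borel $\Z^d$ system on a Polish space has a Baire measurable $\Yhor^{(d)}$-labelling.
\item A probability preserving $\Z^d$ action $T$ for which $T^{2\epsilon^1}$ is ergodic has no measurable $\Yhor^{(d)}$-labelling. In particular the Bernoulli system has none.
\end{enumerate}
\end{thm}

Combining these with \eqref{eq: BBLW} gives the following.

\begin{cor}
For $d\geq 2$ we have $\BOREL(\Z^d)\not\subseteq\FFIID(\Z^d)$ and $\BAIRE(\Z^d)\not\subseteq\FIID(\Z^d)$. Neither of the classes $\BAIRE(\Z^d)$ and $\MEAS(\Z^d)$ contains the other, and both strictly contain $\BOREL(\Z^d)$.
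\end{cor}

\section{Preliminaries}\label{section: preliminaries}

Let $(X,T)$ be a free Borel $\Z^2$ system. Each orbit is a copy of $\Z^2$, determined up to translation, and we regard it as lying in its own copy of $\R^2$. In this way we can speak of plaquettes, rectangles and distances in $X$. Points in different orbits are at infinite distance. A set is \emph{$r$-separated} if its distinct points are more than $r$ apart. If $S_n\subseteq X$ are Borel and $r_n\to\infty$, then
$$x\mapsto\liminf_{n\to\infty}\dist(x,S_n)/r_n\in[0,\infty]$$
is Borel and constant on orbits.

We use two facts from \cite[Section 4]{KST}. A Borel graph with degrees at most $\Delta$ has a Borel proper colouring with $\Delta+1$ colours, and it has a Borel maximal independent set.

Both negative results will come from the next observation.

\begin{lemma}\label{lemma: eigenvalue}
Let $T$ be a probability preserving $\Z^2$ action on $(X,\mu)$, let $x\mapsto(k_x,c_x)$ be a measurable equivariant map to the space of parity pairs, and let $i\in\{1,2\}$. Suppose that on some $T^{\epsilon^i}$-invariant set $X'$ of positive measure there is a measurable function $u:X'\to\Z$ with
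$$u(T^{\epsilon^i}x)-u(x)=k_x(\epsilon^i)-k_x(0)\quad\text{almost everywhere.}$$
Then $-1$ is an eigenvalue of $T^{\epsilon^i}$. In particular $T^{2\epsilon^i}$ is not ergodic.
\end{lemma}

\begin{proof}
Let $F(x)=(-1)^{u(x)+c_x(0)}$ on $X'$ and $F(x)=0$ elsewhere. The definition of a parity pair gives $F\circ T^{\epsilon^i}=-F$. So $F$ is a non-constant $T^{2\epsilon^i}$-invariant function.
\end{proof}

\section{Can the horizontal shift carry a mixing measure?}\label{section: eigenvalue}

\begin{thm}\label{theorem: eigenvalue}
For every shift invariant probability measure $\mu$ on $\Yhor$, the transformation $\sigma^{\epsilon^1}$ of $(\Yhor,\mu)$ has the eigenvalue $-1$.
\end{thm}

We first describe the walls of a single configuration $(k_0,c_0,k_1,c_1,h)\in\Yhor$. Let $G_j$ be the subgraph of $\Z^2$ formed by the sites and edges of all $j$-walls. Every edge along which $k_j$ changes belongs to $G_j$. By (W2) the graphs $G_0$ and $G_1$ have no site in common, so $k_0$ is constant on each component of $G_1$. By (W1), $h(\alpha)-j\alpha_2$ is constant on each component of $G_j$.

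Let $K$ be a finite component of $G_j$. Keep the increments of $k_j$ on the edges of $K$ and replace the others by zero. The result still sums to zero around every plaquette. Indeed, the four edges of a $j$-wall lie in one component, and on the remaining plaquettes all increments of $k_j$ vanish. So these are the increments of a function $g_K:\Z^2\to\Z$. It is constant outside a large square, and we normalise it to have finite support.

Say that $K$ \emph{encloses} $\alpha$ if $g_K(\alpha)\neq0$. In that case every infinite self-avoiding path from $\alpha$ uses an edge of $K$. For fixed $\alpha$ and $\beta$ we have $g_K(\alpha)=g_K(\beta)$ for all but finitely many $K$. Hence the events
\begin{align*}
A_j&=\{G_j\text{ has an infinite component}\},\\
B_j&=\{\text{infinitely many finite components of }G_j\text{ enclose }0\}
\end{align*}
are shift invariant.

\begin{lemma}\label{lemma: loops}
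The events $B_0\cap A_1$ and $B_1\cap A_0$ are empty, and $\mu(B_0\cap B_1)=0$.
\end{lemma}

\begin{proof}
An infinite component of $G_{1-j}$ contains an infinite self-avoiding path. This path avoids $G_j$, so its initial site is enclosed by no component of $G_j$. By invariance, $B_j$ fails.

By Birkhoff's theorem for $\sigma^{\epsilon^2}$, almost surely the ratio $(h(0,t)-h(0,0))/t$ converges to one and the same random number $s$ as $t\to+\infty$ and as $t\to-\infty$. A component of $G_j$ which encloses $0$ contains sites $(0,t)$ and $(0,-t')$ with $t,t'\geq0$, and then
$$h(0,t)-h(0,-t')=j(t+t').$$
Distinct components are disjoint, so on $B_j$ this happens with $t$ and $t'$ both arbitrarily large. Therefore $s=j$ almost surely on $B_j$.
\end{proof}

It remains to deal with infinite components, and this is the purpose of (W2). Infinite components of the two types have to run alongside each other, which confines them to horizontal strips much of the time.

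\begin{lemma}\label{lemma: strips}
Suppose that $\mu(A_0\cap A_1)>0$, and let $q_n=\mu\{k_0(n\epsilon^1)=k_0(0)\}$. Then
$$\liminf_{N\to\infty}\frac1N\sum_{n=0}^{N-1}q_n>0.$$
\end{lemma}

\begin{proof}
A \emph{bridge} is a path in $\Z^2$ which starts in an infinite component of $G_1$, ends in an infinite component of $G_0$, and has no other site in an infinite component of either graph. On $A_0\cap A_1$ bridges exist, since a shortest path between infinite components of the two types is one. So there is $R\geq1$ such that a bridge of length at most $R$ starts at $0$ with some probability $p>0$.

Fix a configuration and $N\geq R$. Let $S$ be the set of sites of $[1,N]^2$ at which a bridge of length at most $R$ starts. Choose one such bridge for each $\alpha\in S$, and let $e(\alpha)$ be the pair of components which it joins.

We claim that $e$ takes at most $36(4R+1)^2N$ values. Retain one site, with its bridge, for each value of $e$. Bridges which intersect start within distance $2R$ of each other. So we can select pairwise disjoint bridges forming a proportion at least $(4R+1)^{-2}$ of the retained ones. They lie in the square $[1-R,N+R]^2$. Every infinite component which meets this square contains one of its boundary sites, so there are at most $12N$ such components. In each of them take a finite subtree containing the endpoints of the selected bridges in that component. Contract these subtrees to vertices and the selected bridges to edges. We obtain a simple graph on at most $12N$ vertices which is a minor of $\Z^2$, and hence planar. It has at most $36N$ edges, which proves the claim.

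Next let a chosen bridge join $\alpha\in K_1\subseteq G_1$ to $\beta\in K_0\subseteq G_0$. Let $a$ be the value of $h$ on $K_0$ and $b$ the value of $h(\gamma)-\gamma_2$ on $K_1$. Then
$$|\alpha_2-(a-b)|=|h(\alpha)-h(\beta)|\leq2R.$$
So the sites with a given value of $e$ lie in at most $4R+1$ rows. They also lie in one component of $G_1$, on which $k_0$ is constant.

Thus $S$ splits into at most $CN$ classes, where $C=36(4R+1)^3$, such that each class lies in one row and $k_0$ is constant on it. By the Cauchy--Schwarz inequality,
$$\#\{(\alpha,\beta):\alpha,\beta\in[1,N]^2,\ \alpha_2=\beta_2,\ k_0(\alpha)=k_0(\beta)\}\geq\frac{|S|^2}{CN}.$$
Take expectations. Since $q_{-n}=q_n$, the expectation of the left side is at most $2N^2\sum_{n=0}^{N-1}q_n$. Since $|S|$ has mean $pN^2$, that of the right side is at least $p^2N^3/C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: eigenvalue}]
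Suppose first that for some $j$ the complement of $A_j\cup B_j$ has positive measure. On this invariant set the sum $\sum_Kg_K$, over all components $K$ of $G_j$, has finitely many non-zero terms at each site and has the same increments as $k_j$. So Lemma \ref{lemma: eigenvalue} applies to $(k_j,c_j)$ with $u=\sum_Kg_K(0)$.

Otherwise $A_0\cup B_0$ and $A_1\cup B_1$ both have full measure, and Lemma \ref{lemma: loops} gives $\mu(A_0\cap A_1)=1$. Write $\tau=\sigma^{\epsilon^1}$, and let $\kappa(y)$ be the increment $k_0(\epsilon^1)-k_0(0)$ in the configuration $y$. The map
$$\tilde\tau(y,m)=(\tau y,m+\kappa(y))$$
preserves the product of $\mu$ and counting measure on $\Yhor\times\Z$. The indicator $F_0$ of $\Yhor\times\{0\}$ satisfies $\langle F_0\circ\tilde\tau^n,F_0\rangle=q_n$. By the mean ergodic theorem the averages of $F_0\circ\tilde\tau^n$ converge in $L^2$ to an invariant function $F$, and $F\neq0$ by Lemma \ref{lemma: strips}.

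The set of $y$ for which $F(y,\cdot)$ is a non-zero element of $\ell^2(\Z)$ has positive measure and is $\tau$-invariant modulo null sets. On it, let $u(y)$ be the least $m$ at which $|F(y,m)|$ attains its maximum. The invariance of $F$ gives $u(\tau y)=u(y)+\kappa(y)$, and Lemma \ref{lemma: eigenvalue} applies to $(k_0,c_0)$.
\end{proof}

\section{Finitary factors and the box shift}\label{section: finitary}

The following is a version of the argument in \cite{BBLW}. We give the proof because our local rules are different.

\begin{prop}\label{prop: box}
The Bernoulli $\Z^d$ system has no finitary $\Ybox^{(d)}$-labelling.
\end{prop}

\begin{proof}
Suppose that it has one, and let $(k,c)$ be the resulting random parity pair on the plane $\Z^2\times\{0\}^{d-2}$. The Bernoulli system is mixing, so the conclusion of Lemma \ref{lemma: eigenvalue} is false for it.

Call a plaquette \emph{horizontal} if $k$ is constant on each of its two rows but not on the whole plaquette. Define \emph{vertical} plaquettes similarly. If $\{0,1\}^2$ were almost surely horizontal, then Lemma \ref{lemma: eigenvalue} would apply with $u=0$. So it fails to be horizontal with positive probability. As the labelling is finitary, this event contains, modulo a null set, an event $E$ of positive probability which depends on finitely many coordinates. For a large $\ell$, the translates of $E$ by multiples of $\ell\epsilon^1$ are independent. Hence there is $\theta<1$ such that $n$ given consecutive plaquettes in a row are all horizontal with probability at most $\theta^n$. After increasing $\theta$, the same holds for vertical plaquettes in a column.

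Let $Q$ be a component of a set $\{k\geq m\}$. By the rule defining $\Ybox$, if $Q$ contains three sites of a plaquette then it contains the fourth. It follows that $Q$ is a product of two intervals, possibly infinite. To see this, take a maximal such product inside $Q$. If a further site of $Q$ were adjacent to one of its sides, then completing plaquettes one at a time would put the whole row or column along that side in $Q$, contrary to maximality.

A side of $Q$ with $n$ sites is straddled by $n-1$ consecutive horizontal or vertical plaquettes. So almost surely there are no infinite sides, and every $Q$ is finite or the whole plane. The probability that $0$ lies in a finite $Q$ whose longer side has $n$ sites is $O(n^2\theta^n)$. Since $k$ is $1$-Lipschitz, different values of $m$ give different finite sets $Q$. By the Borel--Cantelli lemma, the number
$$v(\alpha)=\#\{m:\alpha\text{ lies in a finite component of }\{k\geq m\}\}$$
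is almost surely finite for every $\alpha$. It does not depend on the additive constant in $k$.

Let $\alpha$ and $\beta$ be adjacent with $k(\alpha)\leq k(\beta)$. For $m\leq k(\alpha)$ they lie in the same component of $\{k\geq m\}$. For $k(\alpha)<m\leq k(\beta)$ the component of $\beta$ omits $\alpha$, and so it is finite. Therefore $v(\beta)-v(\alpha)=k(\beta)-k(\alpha)$. Now Lemma \ref{lemma: eigenvalue} applies with $u=v(0)$, a contradiction.
\end{proof}

\section{Correcting parities along a toast}\label{section: parity}

From now on $(X,T)$ is a free Borel $\Z^2$ system.

\begin{defn}
A \emph{toast} is a Borel family $\cP$ of non-empty finite subsets of orbits such that
\begin{enumerate}
\item any two members are disjoint or nested,
\item every plaquette is cut by at most one member, and
\item every finite subset of an orbit is contained in a member.
\end{enumerate}
\end{defn}

The next lemma is the simplest case of the parity correction in \cite[Section 10]{CU}.

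\begin{lemma}\label{lemma: parity}
Given a toast $\cP$, there are a Borel function $\cP\ni P\mapsto\varepsilon_P\in\{0,1\}$ and a Borel assignment of a parity pair $(k,c)$ to the orbits, such that the increments of $k$ are the sums of the increments of the functions $\varepsilon_P1_P$.
\end{lemma}

\begin{proof}
For $x,x'$ in one orbit, let $\operatorname{par}(x,x')\in\{0,1\}$ be the parity of the sum of the coordinates of the vector from $x$ to $x'$. Let $b(P)$ be the lexicographically least point of $P$. By (1) and (3), each $x$ lies in a smallest member $P(x)$, and each member $P$ is strictly contained in a smallest member $P^+$. Put
$$c(x)=\operatorname{par}(x,b(P(x))),\qquad\varepsilon_P=\operatorname{par}(b(P),b(P^+)),$$
and define $k$ as in the statement. By (2) it is a well defined $1$-Lipschitz height function.

Let $x$ and $x'$ be adjacent. If no member cuts the edge between them, then $P(x)=P(x')$, so $c$ changes along the edge and $k$ does not. Otherwise exactly one member $P$ cuts it, say $x\in P$ and $x'\notin P$. Every other member contains both points or neither, so $P(x)=P$ and $P(x')=P^+$. Then $c(x)-c(x')\equiv1+\varepsilon_P\pmod2$ and $k(x)-k(x')=\varepsilon_P$. In both cases the parity condition holds.
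\end{proof}

\section{Thin toasts}\label{section: thin}

For the rest of the paper we use the scales
$$r_0=1,\qquad r_n=10^{n+5}r_{n-1},\qquad t_n=10^{-n-3}\qquad(n\geq1).$$
This section and the next prove the following extension theorem.

\begin{thm}\label{theorem: thin}
For $n\geq1$ let $M_n\subseteq X$ be a Borel set such that any two distinct points of $M_n$ in one orbit differ by a vector $\gamma$ with $|\gamma_1|\geq40r_n$ or $|\gamma_2|\geq4r_n$. Let $S_n=T^{[-2r_n,2r_n]\times\{0\}}(M_n)$ be the union of the horizontal segments centred at these points. Then the invariant Borel set
$$X'=\Big\{x\in X:\liminf_{n\to\infty}\dist(x,S_n)/r_{n-1}\leq100\Big\}$$
has a Borel $\Yhor$-labelling.
\end{thm}

We replace $X$ by $X'$ and describe the construction in the plane of one orbit. A \emph{marker of level $n$} is a point $z\in M_n$. A point which lies in several sets $M_n$ counts as a separate marker for each of them. When discussing a marker $z$ of level $n$ we write $r=r_n$ and $s=r_{n-1}$, and use coordinates centred at $z$. Attach to $z$ the following increasing sequence of closed rectangles in $\R^2$:
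\begin{align*}
R^1(z)&=[-3r,3r]\times[-200s,200s],\\
R^0(z)&=[-6r,6r]\times[-600s,600s],\\
D(z)&=R^0(z)+[-40s,40s]^2,\\
C(z)&=[-7r,7r]\times[-700s,700s],\\
H(z)&=[-14r,14r]\times[-r,r].
\end{align*}
We call $C(z)$ the \emph{core} and $H(z)$ the \emph{halo} of $z$. Distinct halos of level $n$ are at distance at least $2r_n$. Let $U_n$ be the union of the \emph{enlarged halos} $H(z)+[-1,1]^2$ over all markers of level less than $n$. In particular $U_1$ is empty.

\begin{lemma}\label{lemma: components}
Every connected component of $U_n\subseteq\R^2$ has diameter at most $30r_{n-1}$.
\end{lemma}

\begin{proof}
Assume this for $n$. Distinct enlarged halos of level $n$ are at distance at least $2r_n-2>30r_{n-1}$, so a component of $U_n$ meets at most one of them. Hence a component of $U_{n+1}$ is either a component of $U_n$, or one enlarged halo of level $n$ together with the components of $U_n$ which meet it. Its diameter is at most $28r_n+2+60r_{n-1}\leq30r_n$.
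\end{proof}

For a marker $z$ of level $n$ and $j\in\{0,1\}$, let $P^j(z)$ be the set of sites which lie in $R^j(z)$ or in a component of $U_n$ that meets $R^j(z)$. Let $\cP^j$ be the family of all sets $P^j(z)$. The shape of $P^j(z)$ depends only on the markers of lower level within a bounded distance of $z$, so $\cP^j$ is Borel.

\begin{lemma}\label{lemma: cut}
Let $z$ have level $n$ and let $B$ be a plaquette cut by $P^j(z)$.
\begin{enumerate}
\item $B$ is disjoint from all halos of level less than $n$.
\item $B\subseteq D(z)$.
\item If $j=1$ then $B\subseteq[-4r,4r]\times[-250s,250s]$. If $j=0$ then $B$ is disjoint from $[-5r,5r]\times[-500s,500s]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A plaquette which meets a halo of lower level lies in the corresponding enlarged halo, and so in a single component of $U_n$. The set $P^j(z)$ contains all or none of the sites of that component. This proves (1).

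By Lemma \ref{lemma: components}, $P^j(z)$ lies within $30s$ of $R^j(z)$, so $B$ lies within $30s+1\leq31s$ of $R^j(z)$. This gives (2) and the first half of (3). For the second half, note that $B$ contains a site outside $R^0(z)$ and has diameter $1$.
\end{proof}

\begin{prop}\label{prop: two toasts}
The families $\cP^0$ and $\cP^1$ are toasts. A plaquette cut by a member of $\cP^0$ is disjoint from every plaquette cut by a member of $\cP^1$.
\end{prop}

\begin{proof}
Let $B$ be cut by $P^j(z)$ and $B'$ by $P^{j'}(z')$, where $(j,z)\neq(j',z')$. We check that $B\cap B'=\emptyset$. If the levels of $z$ and $z'$ differ, this follows from parts (1) and (2) of Lemma \ref{lemma: cut}. If they are distinct markers of the same level, it follows from part (2), since their halos are disjoint. If $z=z'$, it follows from part (3). This proves the last assertion and condition (2) for a toast.

Members of $\cP^j$ of the same level are disjoint. If $z'$ has lower level than $z\in M_n$, then $P^j(z')\subseteq H(z')$ lies in one component of $U_n$. So it is contained in $P^j(z)$ or disjoint from it.

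Finally let $x\in X'$. For infinitely many $n$ we have $\dist(x,S_n)\leq101r_{n-1}$. For each such $n$, the ball of radius $99r_{n-1}$ about $x$ lies in $R^1(z)$ for some $z\in M_n$, so its sites lie in $P^1(z)\subseteq P^0(z)$. These balls exhaust the orbit.
\end{proof}

\section{Constructing the height function}\label{section: height}

We need a height function with slope $j$ on the boundary of every member of $\cP^j$. Each marker will contribute one function of finite support. To keep their sum Lipschitz, the function of a marker is made constant near all markers of lower level. The point is that this can be done at every level with a bounded total loss in the Lipschitz constant, because the cores are thin.

Say that $F:\R^2\to\R$ is \emph{$(\xi,\eta)$-Lipschitz} if $|F(\alpha)-F(\beta)|\leq\xi|\alpha_1-\beta_1|+\eta|\alpha_2-\beta_2|$ for all $\alpha,\beta$.

\subsection{Collapsing the cores}
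For $m\geq1$ we define $\pi_m:\R^2\to\R^2$. Outside the halos of level $m$ it is the identity. Let $z$ be a marker of level $m$, and write $r=r_m$ and $a=700r_{m-1}=7t_mr$, so that $C(z)=[-7r,7r]\times[-a,a]$. Let $p(\alpha)$ be the point of $C(z)$ obtained by truncating each coordinate of $\alpha$. Let $\chi_1$ equal $1$ on $[-7r,7r]$, vanish outside $[-14r,14r]$ and be linear in between. Let $\chi_2$ equal $1$ on $[-a,a]$, vanish outside $[-r,r]$ and be linear in between. On $H(z)$ put
$$\pi_m(\alpha)=\alpha-\chi_1(\alpha_1)\chi_2(\alpha_2)\,p(\alpha).$$
The map $\pi_m$ is continuous, maps each halo of level $m$ into itself, and sends each core of level $m$ to its centre.

\begin{lemma}\label{lemma: collapse}
If $F$ is $(\xi,\eta)$-Lipschitz, then $F\circ\pi_m$ is $\big(2\xi+t_m\eta,\ 8\xi+(1+8t_m)\eta\big)$-Lipschitz.
\end{lemma}

\begin{proof}
Write $\pi_m=(\phi_1,\phi_2)$. On every horizontal or vertical line these functions are continuous and piecewise polynomial. We have $|p_1|\leq7r$, $|p_2|\leq a$, $|\chi_1'|\leq1/(7r)$ and $|\chi_2'|\leq1/(r-a)$. Also $1-\chi_1\chi_2\,\partial_ip_i\in[0,1]$ for $i=1,2$. Hence
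$$|\partial_1\phi_1|\leq2,\qquad|\partial_2\phi_1|\leq\frac{7r}{r-a}\leq8,\qquad|\partial_1\phi_2|\leq\frac{a}{7r}=t_m,\qquad|\partial_2\phi_2|\leq1+\frac{a}{r-a}\leq1+8t_m.$$
These bounds also hold outside the halos. So $\phi_1$ is $(2,8)$-Lipschitz and $\phi_2$ is $(t_m,1+8t_m)$-Lipschitz, which gives the result.
\end{proof}

Let $\Pi_n=\pi_{n-1}\circ\dots\circ\pi_1$, with $\Pi_1$ the identity. This map fixes every point outside the halos of level less than $n$, and it keeps each point of $U_n$ in its own component. By Lemma \ref{lemma: components},
\begin{equation}\label{eq: displacement}
|\Pi_n(\alpha)-\alpha|\leq30r_{n-1}\quad\text{for all }\alpha.
\end{equation}

\subsection{The function of a marker}
Let $z$ be a marker of level $n$. Let $\lambda$ equal $1$ on $[-4r,4r]$, vanish outside $[-5r,5r]$ and be linear in between. Let $\psi(t)=t$ for $|t|\leq250s$, let $\psi$ vanish for $|t|\geq500s$, and let it be linear in between. Put $\Phi_z(\alpha)=\lambda(\alpha_1)\psi(\alpha_2)$, and for a site $\alpha$ define
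$$h_z(\alpha)=\big\lfloor\Phi_z(\Pi_n(\alpha))\big\rfloor.$$

\begin{lemma}\label{lemma: one marker}
The function $h_z$ has the following properties.
\begin{enumerate}
\item It changes by at most $2$ along each edge.
\item It vanishes outside $R^0(z)$.
\item On every plaquette cut by $P^j(z)$ we have $h_z(\alpha)=j\alpha_2$.
\item It is constant on $D(z')$ for every marker $z'$ of level less than $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $F_n=\Phi_z$ and $F_m=F_{m+1}\circ\pi_m$ for $m=n-1,\dots,1$. We show by downward induction that $F_m$ is $(3t_m,1+30t_m)$-Lipschitz. This holds for $m=n$, because $\Phi_z$ is $(250s/r,1)$-Lipschitz and $250s/r=2.5t_n$. If it holds for $m+1$, then $F_{m+1}$ is $(0.3t_m,1+3t_m)$-Lipschitz. By Lemma \ref{lemma: collapse}, the constants for $F_m$ are at most
$$0.6t_m+t_m(1+3t_m)\leq3t_m\qquad\text{and}\qquad2.4t_m+(1+8t_m)(1+3t_m)\leq1+30t_m.$$
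Thus $F_1=\Phi_z\circ\Pi_n$ changes by less than $2$ along an edge, and its integer part changes by at most $2$.

(2) The function $\Phi_z$ vanishes outside $[-5r,5r]\times[-500s,500s]$. Now use \eqref{eq: displacement}.

(3) By Lemma \ref{lemma: cut}(1), $\Pi_n$ fixes the sites of such a plaquette. By Lemma \ref{lemma: cut}(3), $\Phi_z(\alpha)=j\alpha_2$ at these sites.

(4) Let $z'$ have level $m<n$. By \eqref{eq: displacement}, $\Pi_m$ maps $D(z')$ into $R^0(z')+[-70r_{m-1},70r_{m-1}]^2\subseteq C(z')$. The map $\pi_m$ sends $C(z')$ to a point. So $\Pi_n$ is constant on $D(z')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: thin}]
Apply Lemma \ref{lemma: parity} to the toast $\cP^j$ to obtain a parity pair $(k_j,c_j)$, for $j=0,1$. Every $j$-wall is cut by a member of $\cP^j$, so (W2) follows from Proposition \ref{prop: two toasts}.

Define the increment of $h$ along an edge to be the sum of the increments of $h_z$ over all markers $z$. If $h_z$ changes along the edge, then the edge lies in $D(z)$ by Lemma \ref{lemma: one marker}(2). This happens for at most one marker of each level, and by Lemma \ref{lemma: one marker}(4) it cannot happen at two different levels. So at most one term is non-zero. It follows that these increments sum to zero around every plaquette and define a $2$-Lipschitz height function $h$. They are Borel, since each $h_z$ is determined by the markers of level at most that of $z$ within a bounded distance of $z$.

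Finally let $B$ be a plaquette cut by $P^j(z)$, so that $B\subseteq D(z)$. The functions of markers of higher level are constant on $B$ by Lemma \ref{lemma: one marker}(4). Those of the other markers of the same level, and those of lower level, vanish on $B$, because $B$ avoids their halos. So $h$ has the same increments on $B$ as $h_z$, and Lemma \ref{lemma: one marker}(3) gives (W1).
\end{proof}

\section{Proofs of the main theorems}\label{section: proofs}

The restriction of a free $\Z^d$ action to $\Z^2$ is free. So it suffices to prove the first part of each theorem for $d=2$.

\subsection{Proof of Theorem \ref{theorem: Baire}}
(1) Let $X$ be Polish. For each $n$, partition $X$ into finitely many $40r_n$-separated Borel sets $X_{n,i}$, $i\in I_n$. Consider the Borel set
$$\Big\{(x,(i_n))\in X\times\prod_nI_n:\ x\in X_{n,i_n}\text{ for infinitely many }n\Big\}.$$
For each $x$, the corresponding section is a dense $G_\delta$ subset of $\prod_nI_n$. By the Kuratowski--Ulam theorem \cite[Theorem 8.41]{Kechris} there is a sequence $(i_n)$ such that comeager many $x$ lie in infinitely many of the sets $M_n=X_{n,i_n}$. All such $x$ belong to the set $X'$ of Theorem \ref{theorem: thin}. So there is a Borel $\Yhor$-labelling of an invariant comeager Borel set. On each remaining orbit choose a base point and copy a fixed element of $\Yhor$. The resulting labelling is Baire measurable.

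(2) A measurable labelling pushes the measure forward to an invariant measure on $\Yhor$. The eigenfunction given by Theorem \ref{theorem: eigenvalue} pulls back to a non-constant $T^{2\epsilon^1}$-invariant function, contrary to ergodicity. \qed

\subsection{Proof of Theorem \ref{theorem: Borel}}
(1) Let $N_n\subseteq X$ be a Borel maximal $r_n$-separated set. Every point is within $r_n$ of $N_n$. A ball of radius $100r_n$ contains at most $q=201^2$ points of $N_n$. So $N_n$ is the union of $100r_n$-separated Borel sets $N_n^1,\dots,N_n^q$. For each $x$ there is $i\leq q$ with
$$\liminf_{n\to\infty}\dist(x,N_n^i)/r_n\leq1,$$
and the least such $i$ is an invariant Borel function of $x$. We can treat its $q$ level sets separately, so we assume that one value of $i$ works for all $x$.

A \emph{square of level $n$} is a set $T^{[-2r_n,2r_n]^2}(z)$ with $z\in N_n^i$. Let $S_n$ be the union of the top and bottom rows of these squares, and $S_n'$ the union of their leftmost and rightmost columns. The midpoints of the top and bottom rows form a set $M_n$ as in Theorem \ref{theorem: thin}. Therefore the invariant set
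$$X_{\mathrm{hor}}=\Big\{x:\liminf_{n\to\infty}\dist(x,S_n)/r_{n-1}\leq100\Big\}$$
has a Borel $\Yhor$-labelling. By symmetry, the set $X_{\mathrm{ver}}$ defined in the same way from $S_n'$ has a Borel $\Yver$-labelling. It remains to give a Borel $\Ybox$-labelling of $X_{\mathrm{box}}=X\setminus(X_{\mathrm{hor}}\cup X_{\mathrm{ver}})$.

Call a square of level $n$ in $X_{\mathrm{box}}$ \emph{good} if its distance from $S_m\cup S_m'$ is at least $2$ for every $m>n$. This is a Borel condition. We claim that the good squares form a toast on $X_{\mathrm{box}}$.

Squares of the same level are far apart. A good square misses the sides of every square of higher level, so it is contained in such a square or disjoint from it. A plaquette cut by a square contains a site on one of its sides, so it cannot also meet a good square of lower level. This gives conditions (1) and (2) for a toast.

For condition (3), let $x\in X_{\mathrm{box}}$. There is $n_0$ such that $\dist(x,S_m\cup S'_m)>100r_{m-1}$ for all $m>n_0$. For infinitely many $n\geq n_0$, the centre of some square $Q$ of level $n$ is within $3r_n/2$ of $x$. Such a square contains the ball of radius $r_n/2$ about $x$. It lies within $4r_n$ of $x$, so its distance from $S_m\cup S_m'$ is at least $96r_n$ for all $m>n$. Hence $Q$ is good, and the claim follows.

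Apply Lemma \ref{lemma: parity} to this toast. On any plaquette, $k$ is either constant or equal to a constant plus the indicator of a square which cuts the plaquette. Such a square contains one site or two adjacent sites of the plaquette. So we have a Borel $\Ybox$-labelling of $X_{\mathrm{box}}$. The labellings of the disjoint invariant sets $X_{\mathrm{hor}}$, $X_{\mathrm{ver}}\setminus X_{\mathrm{hor}}$ and $X_{\mathrm{box}}$ together form a Borel $\Yall$-labelling of $X$.

(2) Suppose that the Bernoulli system has a finitary $\Yall^{(d)}$-labelling. Which of the three alphabets is used at the origin is a $\sigma^{\epsilon^1}$-invariant function, and so it is almost surely constant. Hence we have a finitary labelling by one of $\Yhor^{(d)}$, $\Yver^{(d)}$ and $\Ybox^{(d)}$. The first is excluded by Theorem \ref{theorem: Baire}(2), the second by the same theorem with the coordinates exchanged, and the third by Proposition \ref{prop: box}. \qed

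\section{Discussion and open questions}

\subsection{From the finitary to the Borel setting}
We have not decided the reverse inclusion $\FFIID(\Z^d)\subseteq\BAIRE(\Z^d)$, which is also left open in \cite{BBLW}. Our examples do not bear on it, since none of them has a finitary labelling. A counterexample would presumably have to force the appearance of arbitrarily large atypical patterns, while allowing them to be rare enough to occur in an i.i.d.\ field.

\subsection{The scope of the toast method}
By the result of \cite{GR} quoted in the introduction, Theorem \ref{theorem: Borel} gives a Borel solvable problem which has no toast algorithm in their sense. Nevertheless our Borel map is built entirely from toasts. The difference is that the kind of toast depends on the orbit, and that in the proof the question whether a square is good involves all larger scales. It would be interesting to find a natural dynamical condition on a shift of finite type under which Borel labellings can be replaced by finitary ones.

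\subsection{Other amenable groups}
The passage from $\Z^2$ to $\Z^d$ used only the subgroup $\Z^2$, so the same proofs apply to any countable group which contains it. Lemma \ref{lemma: strips} depends on planarity, and we do not know what happens for groups without such a subgroup. Does every finitely generated amenable group which is not virtually cyclic have a shift of finite type in $\BAIRE\setminus\MEAS$?

\end{document}
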